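\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dD}{\mathrm{dDisc}\,}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Self-Interaction and Charged Black Hole Radiance\\[2mm]
Beyond the One-Particle Approximation}\\[12mm]
{\sc Abstract}
\end{center}

Kraus and Wilczek computed the effect of self-interaction on the radiance of a
charged hole by keeping a single shell and omitting vacuum polarization. We
remove both approximations near extremality, for a large hole with unit
magnetic flux coupled to $N$ massless charged fermions. We find the spectrum
radiated when the extremal hole absorbs a pulse of definite energy. At low
energy it is given, to all orders in the gravitational and Coulomb interactions
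and in $1/N$, by an integral transform of the Virasoro vacuum block. Emission
that would return the hole to extremality in one step is suppressed by a power
which we compute, and which is universal for heavy pulses. At leading order in
$1/N$ we also obtain the whole crossover from this regime to ordinary
perturbation theory.

\newpage

\section{Introduction}

The thermal description of black hole radiance fails near extremality, where
one quantum can carry off all the available energy \cite{PSSTW}. Kraus and
Wilczek \cite{KW} approached this regime by including the gravitational and
Coulomb self-interaction of an s-wave shell. They found a non-thermal Boltzmann
factor, and no emission past extremality. Later treatments of the shell gave
the factor as $\exp(S_{\rm final}-S_{\rm initial})$, with $S$ the entropy of the
hole \cite{KVK,PW}. All of these results use the WKB approximation and, as
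explained in \cite{KW}, keep only one-particle intermediate states.

Three recent developments go further. Brown, Iliesiu, Penington and Usatyuk
\cite{BIPU} treat the Schwarzian mode of the throat exactly, and obtain the soft
emission at lowest order in the coupling of the throat to the exterior. This is
justified when a barrier makes that coupling small. Bintanja, Kim and Kraus
\cite{BKK} work in the full s-wave field theory, to first order in a coupling
that diverges at extremality. Closest to the present paper, Almheiri, Lao and
Maldacena \cite{ALM} consider conformal matter with no barrier. They observe
that the action induced by the matter can keep the Schwarzian mode weakly
coupled, and propose that at low energy the hole acts as a conformal boundary
condition.

Here we compute the emission spectrum in the case with no barrier, where
neither the one-particle approximation nor the golden rule applies. Our system
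is a hole with unit magnetic flux and $N$ massless Dirac fermions of charge
$e$. Their s-waves pass freely through the mouth of the throat
\cite{CR,AS,Mag}. The hole is raised above extremality by an incoming pulse of
energy $\omega_0$, and we ask for the mean numbers $n_\pm(\omega)d\omega$ of
particles and antiparticles of each flavor that come out. There are three
results.

First, at low energy $n_\pm$ is given by (\ref{abel}) and (\ref{main}), which
include vacuum polarization and any number of quanta, to all orders in $1/N$.
The spectrum is independent of Newton's constant, and its shape depends only on
$x=\omega/\omega_0$.

Second, we find how the spectrum vanishes at $x=1$, where one quantum takes the
hole back to extremality. After absorption of a single fermion it vanishes as
$(1-x)^{1-2p_\pm}$, with $p_\pm$ given in (\ref{ppm}). For a neutral pulse of
sufficiently large conformal weight,
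\be
n_\pm \;\propto\; \frac{(1-x)^{(N-14)/12}}{|\log(1-x)|^{3/2}} ,
\ee
whatever that weight may be. This is the form taken in the field theory by the
quantum cosmic censorship of \cite{KW}.

Third, at leading order in $1/N$ we obtain an elementary formula,
(\ref{cross}), which does not require the low-energy limit. It is derived
independently and provides several checks.

The reflection of energy used in section 2 is the boundary condition of
\cite{ALM}. We claim no novelty for it, or for the appearance of the vacuum
block, which follows directly. We include a derivation because we need its
extension to the Coulomb interaction. What is new, to our knowledge, is the
spectrum, its threshold behavior and the crossover. Related earlier work gives
the mean energy flux in the semiclassical approximation \cite{FNN,EMV}, and the
outgoing fermion spectrum for monopoles without gravity (see \cite{Khoze}).

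We first collect the scales of the problem. In Gaussian Planck units the
extremal hole has mass, radius and magnetic charge all equal to $r_0=1/2e$. At
Hawking temperature $T_H$ its excess mass is $2\pi^2r_0^3T_H^2$ and its
luminosity is $\pi NT_H^2/12$. The ratio is the relaxation rate
\be
\gamma=\frac{N}{24\pi r_0^3}.
\label{gamma}
\ee
We take the limit of a large hole, $Ne^2\to0$, with energies measured in units
of $\gamma$. Then $\gamma r_0\to0$, and all other partial waves are shut off by
their barriers. ``Low energy'' will mean $\omega_0\ll\gamma$. We treat $N$ as
large but finite, and in particular $N>26$.

\section{Self-Interaction with Vacuum Polarization}

The s-wave of each flavor is a pair of two-dimensional chiral fermions, one
ingoing and one outgoing. In our limit the throat is $AdS_2$, and the
constraints leave two variables at its mouth. One is the Poincar\'e time $f(t)$
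of the throat, which has the Schwarzian action \cite{EMV,MSY,BIPU}. The other
comes from the Coulomb energy $\int dr\,e^2q(r)^2/2r^2$, where $q(r)$ is the
enclosed fermion number. In the tortoise coordinate the weight $dr/r^2$ is
concentrated within a distance of order $r_0$ from the mouth. The Coulomb
energy is therefore $e^2q^2/2r_0$, with $q$ evaluated there. Introducing the
phase $\chi$ conjugate to $-q$, we have
\be
S=S_{\rm fermions}+r_0^3\int dt\,\bigl(2\dot\chi^2-\{f,t\}\bigr).
\label{act}
\ee
The excess mass and the fermion number of the hole are
\be
E=r_0^3\bigl(2\dot\chi^2-\{f,t\}\bigr),\qquad q=-4r_0^3\dot\chi .
\label{Eq}
\ee
The fermions are free on either side of the mouth. The outgoing field is
related to the field $\psi_0$ in the throat by
\be
\psi_\out(t)=e^{i\chi(t)}\,\dot f(t)^{1/2}\,\psi_0(f(t)),
\label{glue}
\ee
and the ingoing field is matched in the same way. Let $T$ and $J$ be the fluxes
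of energy and fermion number, summed over flavors. Invariance of the measure
under reparametrizations of $t$ and shifts of $\chi$ gives the conservation laws
\be
\dot E=T_\inn-T_\out,\qquad \dot q=J_\inn-J_\out .
\label{cons}
\ee

We define correlators by the Euclidean path integral at a small temperature,
which is sent to zero at the end. The throat is then a disk, glued to a
half-infinite cylinder by $f$ and $\chi$ \cite{AHMST}. Configurations in which
$\chi$ winds have fermion zero modes. They do not contribute to our
observables, which conserve ingoing and outgoing fermion number separately.

We need two properties of this integral. The first holds at any energy. The
modes of $T$ and $J$, acting on the identity, generate a subspace of the local
operators of the free chiral fermions. Let $P$ be the orthogonal projection on
this subspace. For any local operator $O$ and any product $X$ of ingoing
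fields,
\be
\langle X_\inn\,O_\out\rangle=\langle X_\inn\,(PO)_\out\rangle .
\label{proj}
\ee
To see this, fix $f$ and $\chi$. The glued surface is conformally a sphere with
a trivial gauge bundle, so the correlator factorizes into an ingoing and an
outgoing part. The outgoing part is the vacuum expectation value of a conformal
and gauge transform of $O$. These transformations act through the modes of $T$
and $J$. The set of modes is closed under adjoints and preserves the range of
$P$, so it also preserves the range of $1-P$. Operators in the latter are
orthogonal to the identity and have zero expectation value. Thus $(1-P)O$
drops out for each $f$ and $\chi$, and (\ref{proj}) follows on integrating.

The second property is that at frequencies much less than $\gamma$,
\be
T_\out=T_\inn,\qquad J_\out=J_\inn ,
\label{refl}
\ee
to all orders in $1/N$. Integrating out the fermions produces the vacuum
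polarization, which is $N$ times a scale-invariant functional of $f$ and
$\chi$. Since $r_0^3=N/24\pi\gamma$, the whole effective action is proportional
to $N$ at fixed $\gamma$, and $1/N$ counts loops. With $f=t+\epsilon$, the
quadratic part follows from (\ref{act}) and the free correlators
$\langle TT\rangle$ and $\langle JJ\rangle$:
\be
I_2=N\int\frac{d\nu}{2\pi}\left[
\frac{|\nu|^3}{48\pi}\Bigl(1+\frac{|\nu|}{\gamma}\Bigr)|\epsilon_\nu|^2
+\frac{|\nu|}{4\pi}\Bigl(1+\frac{|\nu|}{3\gamma}\Bigr)|\chi_\nu|^2\right].
\ee
The classical action enters only as a higher-derivative regulator, with cutoff
of order $\gamma$, for a scale-invariant theory. The low-energy limit is the
removal of this cutoff.

The underlying theory (\ref{act}) is local, so the usual power counting
applies. At each order in $1/N$, terms that diverge as $\gamma\to\infty$ are
insertions of local operators at the mouth with dimension at most one. These
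must respect the $SL(2,R)$ gauge symmetry acting on $f$, the flavor symmetry
$SU(N)\times SU(N)$, and charge conjugation of the two-dimensional theory,
since the regulator does. The candidates of dimension one are $\ddot f/\dot f$,
the flavor currents, and $\dot\chi$ and $J$. They are excluded by the three
symmetries in turn. Functions of $\dot f$ or $\chi$ alone are excluded by gauge
invariance. Only the identity is left, and it merely shifts the extremal mass.

Correlators of exterior fields therefore have finite limits, and no marginal
coupling is generated. Now $E$ and $q$ in (\ref{Eq}) are $1/\gamma$ times
operators of dimension two and one. By the same symmetries, the only
power-divergent mixing is that of $E$ with the identity, which has no time
derivative. Insertions of $\dot E$ and $\dot q$ thus vanish at each order, as
$\gamma^{-1}$ times a power of $\log\gamma$. With (\ref{cons}) this gives
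(\ref{refl}).

Equation (\ref{refl}) holds in the presence of other insertions, so it extends
to products of currents and, by the operator product expansion, to $PO$.
Combining it with (\ref{proj}), we have for any low-energy incoming state
\be
\langle\Psi|\,O_\out(t)\,|\Psi\rangle
=\langle\Psi|\,(PO)_\inn(t)\,|\Psi\rangle .
\label{rule}
\ee
The right side is an expectation value in the theory of free chiral fermions.

\section{Emission Spectrum}

We create the pulse with an ingoing operator $A$ that is primary with respect
to $T$ and $J$, with weight $\Delta\geq1/2$ and fermion number $q_0$. A single
fermion has $\Delta=1/2$ and $q_0=1$. States of definite energy are defined by
\be
A(t)|0\rangle\propto\int_0^\infty d\omega_0\,
\omega_0^{\Delta-1/2}e^{i\omega_0t}\,|\omega_0\rangle .
\label{state}
\ee
The energy $\omega_0$ is measured from the ground state, so $n_\pm$ vanishes
for $\omega>\omega_0$.

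Bosonizing $J$ splits the fermions into a free boson and a neutral sector. The
neutral sector has central charge $c$, and in it $\psi$ and $A$ have weights
$h$ and $h_A$:
\be
c=N-1,\qquad h=\frac{N-1}{2N},\qquad h_A=\Delta-\frac{q_0^2}{2N}.
\ee
The projection $P$ keeps all neutral operators of the boson, and only the
Virasoro descendants of the identity in the other sector. Hence the correlator
of $A^\dagger A$ with $P(\psi^\dagger\psi)$, divided by the product of two-point
functions, is $G_+$, where
\be
G_\pm=(1-z)^{\mp q_0/N}F(z).
\label{G}
\ee
Here $z$ is the cross ratio, and $F=1+2hh_Az^2/c+\cdots$ is the Virasoro vacuum
block. We shall use the variable $y=2/z-1$. The block is even in $y$, and
$G_-(y)=G_+(-y)$. The contribution of a quasi-primary of weight $l+1$ is the
Legendre function $Q_l(y)$, so we write
\be
G_+=1+2\sum_{l\geq0}(2l+1)\,m_l\,Q_l(y).
\label{neumann}
\ee

The coefficients $m_l$ determine the moments of the spectrum. For one flavor,
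the product $\psi^\dagger\psi$ contains a single quasi-primary $O_l$ of each
weight $l+1$. It equals $\psi^\dagger(i\partial_t)^l\psi$ up to total
derivatives, so that
\be
\int dt\,\langle O_{l,\out}\rangle
=\int_0^\infty d\omega\,\omega^l\,\bigl[n_+-(-1)^ln_-\bigr],\qquad l\geq1 .
\label{Ol}
\ee
Apply (\ref{rule}) in the normalized state $A(i\tau)|0\rangle$. Since $PO_l$ is
again quasi-primary, its expectation value is
$m_l\,[\tau/(t^2+\tau^2)]^{l+1}$ times a constant depending only on $l$. Thus
(\ref{Ol}) is proportional to $m_l\tau^{-l}$. By (\ref{state}), the mean of
$\omega_0^l$ in this state is $(2\Delta)_l/(2\tau)^l$, where
$(a)_l=\Gamma(a+l)/\Gamma(a)$. As $\tau$ is arbitrary, the moment in the state
$|\omega_0\rangle$ is $C_l\,m_l\,\omega_0^l/(2\Delta)_l$, with $C_l$ depending
only on $l$.

To fix $C_l$, replace $P$ by $1$ and let $A$ create a fermion of the observed
flavor. The moment is then $\omega_0^l$. Also $G_+=1/(1-z)=1+2/(y-1)$, for
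which Heine's identity gives $m_l=1$. Therefore $C_l=l!$. We conclude that
$n_\pm=D_\pm(x)/\omega_0$ for every flavor, with
\be
\int_0^1dx\,x^l\,\bigl[D_+-(-1)^lD_-\bigr]=\frac{l!}{(2\Delta)_l}\,m_l ,
\qquad l\geq1 .
\label{mom}
\ee

We now solve this moment problem, using the one-variable form of Caron-Huot's
inversion formula \cite{CH}. The function $G_+$ is analytic off the cut
$-1\leq y\leq1$. From $Q_l(y)=\frac12\int_{-1}^1du\,P_l(u)/(y-u)$ and
(\ref{neumann}),
\be
m_l=\frac12\int_{-1}^1du\,P_l(u)\rho(u),\qquad
\rho(u)=\frac{G_+(u-i0)-G_+(u+i0)}{2\pi i}.
\ee
The block can be continued along any path avoiding $z=0,1,\infty$, and on the
adjacent sheets it grows at most as a power of $y$. (Both facts follow from its
expansion in the elliptic nome, whose coefficients are bounded through the
Schwarz inequality by the positive ones for identical pairs \cite{MSZ}.) So
$\rho$ extends to a polynomially bounded function on the plane cut along $u>1$
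and $u<-1$. Its jump across the right cut is $(i/\pi)\,\dD G_+$, where
\be
\dD G=G-\tfrac12\bigl(G^{\uparrow}+G^{\downarrow}\bigr)
\ee
and $G^{\uparrow},G^{\downarrow}$ are the continuations once around $y=1$ in
the two senses. The left cut is given by $G_-$, since $G_-(y)=G_+(-y)$. Insert
the dispersion relation for $\rho$ in the integral for $m_l$. The subtraction
polynomial is orthogonal to $P_l$ for large enough $l$, and then
\be
m_l=\frac1{2\pi^2}\int_1^\infty dy\,Q_l(y)\,
\bigl[\dD G_+-(-1)^l\,\dD G_-\bigr].
\ee
For a single fermion the singularities at $y=\pm1$ are integrable. When they
are not, the contours are kept encircling these points, which defines the
integrals by analytic continuation in the exponent.

Next use
$Q_l(y)=\int_0^{\,y-\sqrt{y^2-1}}dx\,x^l\,(1-2xy+x^2)^{-1/2}$.
This exhibits $m_l$ as the moment of $\hat D_+-(-1)^l\hat D_-$, where
\be
\hat D_\pm(x)=\frac1{2\pi^2}\int_1^{(1+x^2)/2x}dy\;
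\frac{\dD G_\pm(y)}{\sqrt{1-2xy+x^2}} .
\label{abel}
\ee
The remaining factor in (\ref{mom}) is
$l!/(2\Delta)_l=(2\Delta-1)\int_0^1ds\,s^l(1-s)^{2\Delta-2}$. If we place the
antiparticles at negative $x$, then (\ref{mom}) is a moment problem on
$[-1,1]$, and the moments of large order determine its solution for $x\neq0$.
Hence
\be
D_\pm(x)=(2\Delta-1)\int_x^1\frac{ds}{s}\,(1-s)^{2\Delta-2}\,\hat D_\pm(x/s),
\label{main}
\ee
which reduces to $D_\pm=\hat D_\pm$ for a single fermion. Equations (\ref{G}),
(\ref{abel}) and (\ref{main}) take the place of the effective Boltzmann factor.

The behavior at $x=1$ is controlled by the block near $z=1$, which is known
from the fusion kernel \cite{CGMP,Kusuki}. Write $c=1+6\sigma^2$,
$h=\alpha(\sigma-\alpha)$ and $h_A=\alpha_A(\sigma-\alpha_A)$, taking the
smaller root when the roots are real. Then $F$ is a superposition of terms
$(1-z)^{h'-h_A-h}\,[1+O(1-z)]$, and there are two cases. We call the pulse
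light if $\alpha_A$ is real and $\alpha_A+\alpha<\sigma/2$. The lowest $h'$ is
then isolated, and equals $(\alpha_A+\alpha)(\sigma-\alpha_A-\alpha)$. We call
it heavy if ${\rm Re}\,\alpha_A+\alpha>\sigma/2$, which includes every
$h_A\geq(c-1)/24$. There is then only a continuum $h'=(c-1)/24+\xi^2$, with
measure proportional to $\xi^2d\xi$ at small $\xi$.

Including the boson, each term of $G_\pm$ behaves as $(1-z)^{-p}$, with
\be
p=\Delta+\tfrac12-\Delta',\qquad \Delta'=h'+\frac{(q_0\mp1)^2}{2N}.
\ee
Its double discontinuity is $2\sin^2(\pi p)\,[2/(y-1)]^p$ near $y=1$. Near
$x=1$, (\ref{abel}) becomes a beta integral, equal to
$(1-x)^{1-2p}/\Gamma(p)^2\Gamma(2-2p)$. A second beta integral in (\ref{main})
gives
\be
(1-z)^{-p}\;\longrightarrow\;
\frac{\Gamma(2\Delta)}{\Gamma(p)^2\,\Gamma(2\Delta')}\,(1-x)^{2\Delta'-1}.
\label{edge}
\ee
For a light pulse the lowest term dominates. In particular, for a single
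fermion,
\be
D_\pm\propto(1-x)^{1-2p_\pm},\qquad
p_\pm=\frac12\left[\sqrt{\frac{N-2}{6}}
-\sqrt{\frac{N-2}{6}-\frac{2(N-1)}{N}}\,\right]^2\pm\frac1N .
\label{ppm}
\ee
At large $N$, $p_+\approx4/N$ and $p_-\approx2/N$. For a heavy pulse we
integrate (\ref{edge}) against $\xi^2d\xi$. Unless $1/\Gamma(p)$ happens to
vanish at $\xi=0$, the result is
\be
D_\pm\propto\frac{(1-x)^{(N-14)/12+(q_0\mp1)^2/N}}{|\log(1-x)|^{3/2}},
\label{heavy}
\ee
in which the weight of the pulse no longer appears. For comparison, the factor
of \cite{KW} vanishes faster than any power as the final hole approaches
extremality. That of \cite{KVK,PW} tends to a nonzero constant, and the golden
rule of \cite{BIPU} gives a square root.

For a single fermion we can be more explicit. Here
$(1-z)^{-1/N}=e^{2Q_0/N}$, and the quasi-primaries of level two and four give
\be
F=1+\frac{24h^2}{c}\,Q_1+\frac{112\,h^2(5h+1)^2}{c\,(5c+22)}\,Q_3+\cdots .
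\ee
Expanding the product through order $z^4$, we find for the moments (\ref{mom})
\be
m_1=\frac1N,\qquad m_2=\frac{3N-2}{N^3},\qquad
m_3=\frac{76N^3-95N^2+335N-250}{3N^4\,(5N+17)} .
\label{m123}
\ee
The first says that all the energy returns, shared equally among the flavors.
The algebra can be tested at $N=1$, where $P$ acts trivially, and at $N=2$,
where $P$ is the average over $SU(2)$. All moments must then equal $1$ and
$1/2$ respectively, and (\ref{m123}) gives these values.

At large $N$ most of the energy lies at $x\sim1/N$. With $y/N$ fixed, $F\to1$,
while its two continuations tend to
$\int_0^\infty dw\,e^{-w}/(1\pm6\pi iwy/N)$ \cite{CFKLW}. (The constant is
fixed by the monodromy of the term $6Q_1/N$.) Putting $v=2xy$ in (\ref{abel}),
\be
D_\pm\approx\frac1{4\pi^2x}\int_0^1\frac{dv}{\sqrt{1-v}}
\int_0^\infty\frac{e^{-w}\,dw}{1+(Nx/3\pi vw)^2}.
\label{soft}
\ee
This obeys $2N\int_0^\infty x D_\pm\,dx=1$, and so saturates the energy sum
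rule. For $x\gg1/N$ it falls as $24/(5N^2x^3)$.

\section{Discussion}

The derivation above relied on the low-energy limit and on the analytic
structure of the block. At leading order in $1/N$ we can do without both. We
now calculate the emission amplitude directly, for arbitrary $\omega_0/\gamma$,
holding $\Delta$, $q_0$ and $0<x<1$ fixed.

Let $T_0$ and $J_0$ be the currents of $\psi_0$. The anomalous transformation
laws under (\ref{glue}), linearized and combined with (\ref{Eq}), give
$T_\out=T_0+\gamma E$ and $J_\out=J_0+3\gamma q$. Solving (\ref{cons}) at
frequency $\nu$,
\be
T_\out-T_0=R_T\,(T_\inn-T_0),\qquad J_\out-J_0=R_J\,(J_\inn-J_0),
\label{lin}
\ee
\be
R_T=\frac{\gamma}{\gamma-i\nu},\qquad R_J=\frac{3\gamma}{3\gamma-i\nu}.
\ee
The denominators sum the chains of vacuum polarization bubbles.

To the same order $\psi_\out=\psi_0+[\psi_0,K]$, where $K$ generates the
reparametrization and phase rotation in (\ref{glue}). Define
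$T_\nu=\int dt\,e^{i\nu t}T$, and $J_\nu$ similarly. The central terms of
$[T_\nu,T_{\nu'}^\dagger]$ and $[J_\nu,J_{\nu'}^\dagger]$ are $N\nu^3/12$ and
$N\nu$, times $\delta(\nu-\nu')$. Since $K$ must produce the shifts
(\ref{lin}), the part of it that lowers the incoming energy is
\be
K=\frac1N\int_0^\infty d\nu\left[
\frac{12R_T}{\nu^3}\,T_{0,\nu}^\dagger T_{\inn,\nu}
+\frac{R_J}{\nu}\,J_{0,\nu}^\dagger J_{\inn,\nu}\right]+\cdots .
\label{K}
\ee
The annihilation operator $b_\out(\omega)$ kills the ground state, so on
$A|0\rangle$ it acts through its commutator with $A$ (anticommutator, if $A$ is
fermionic). Terms of $K$ without incoming currents do not contribute to this.
Terms that raise the incoming energy come with an annihilation operator for
$\psi_0$, which kills the vacuum in the throat. Thus (\ref{K}) is all we need.

The modes $c_\omega$ of $\psi_0$ obey
$[c_\omega,T_{0,\nu}^\dagger]=(\omega-\nu/2)\,c_{\omega-\nu}$ and
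$[c_\omega,J_{0,\nu}^\dagger]=c_{\omega-\nu}$. For $\nu>\omega$ the operator
$c_{\omega-\nu}$ creates an antiparticle, and for $\nu<\omega$ it kills the
vacuum. From (\ref{state}) and the transformation law of a primary,
\be
\begin{aligned}
T_{\inn,\nu}|\omega_0\rangle&=(\omega_0-\nu+\Delta\nu)\,
(1-\nu/\omega_0)^{\Delta-1/2}\,|\omega_0-\nu\rangle,\\
J_{\inn,\nu}|\omega_0\rangle&=q_0\,
(1-\nu/\omega_0)^{\Delta-1/2}\,|\omega_0-\nu\rangle .
\end{aligned}
\ee
The norm of $b_\out(\omega)|\omega_0\rangle$ gives $n_+$, and reversing the
sign of $J$ gives $n_-$:
\be
n_\pm(\omega)=\frac1{N^2}\int_\omega^{\omega_0}d\nu\,
\Bigl(1-\frac\nu{\omega_0}\Bigr)^{2\Delta-1}
\left|\frac{12\,(\omega_0-\nu+\Delta\nu)(\omega-\nu/2)}{\nu^3}\,R_T
\pm\frac{q_0}{\nu}\,R_J\right|^2 .
\label{cross}
\ee
The two terms are the gravitational and Coulomb amplitudes, and they interfere.

For $\omega\gg\gamma$, (\ref{cross}) is proportional to
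$(\gamma/N)^2=(24\pi r_0^3)^{-2}$. This is lowest-order perturbation theory in
the self-interaction, which by itself would grow without bound at low energy.
Vacuum polarization stops the growth at $\omega\sim\gamma$. For
$\omega_0\ll\gamma$ we may set $R_T=R_J=1$, and for a single fermion the
integral gives
\be
N^2D_\pm=\frac{24}{5}\Bigl(\frac1{x^3}-x^2\Bigr)
-(6\mp2)\Bigl(\frac1{x^2}-x\Bigr)+4\Bigl(\frac1x-1\Bigr).
\label{hard}
\ee

This agrees with section 3 in three separate respects. The moments of
(\ref{hard}) are $m_2=3/N^2$ and $m_3=76/15N^2$, the leading terms of
(\ref{m123}). Its behavior at small $x$ matches the tail of (\ref{soft}).
Finally, for general $\Delta$ the low-energy limit of (\ref{cross}) gives
\be
D_\pm\to\frac{(6\Delta\pm q_0)^2}{2\Delta N^2}\,(1-x)^{2\Delta}
\qquad (x\to1),
\ee
which is (\ref{edge}) with the large-$N$ value $p=(6\Delta\pm q_0)/N$.

We can also see how far the one-particle result is from the truth in this
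regime. A hole with excess mass $\omega_0$ has excess entropy
$(\pi N\omega_0/3\gamma)^{1/2}$. For $\omega_0\sim\gamma$ and fixed $x$, the
factor $\exp(S_{\rm final}-S_{\rm initial})$ is therefore exponentially small
in $\sqrt N$, whereas (\ref{cross}) is of order $1/N^2$. The nominal Hawking
temperature is of order $\gamma/\sqrt N$, so the hole gives back its energy in
much less than a thermal time. It never reaches the quasi-stationary state
which the shell calculation assumes.

Our results have two main limitations. The reflection law (\ref{refl}) was
obtained by perturbative renormalization, order by order in $1/N$. Section 3
derives its exact consequences, but we have not excluded corrections that are
nonperturbative in $1/N$. This applies also to the exponents (\ref{ppm}) and
(\ref{heavy}), which resum the expansion. Second, the calculation concerns
massless fields with no barrier, close to extremality. It does not supersede
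\cite{BIPU} for fields behind a barrier, or \cite{KVK,PW} for holes far from
extremality. At finite $\omega_0/\gamma$, (\ref{proj}) still reduces the
spectrum to correlators of the outgoing energy and charge fluxes, but we have
evaluated it only at leading order in $1/N$.

\end{document}
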